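\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath,fullpage,microtype}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\zo}{\{0,1\}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\pred}[1]{\ensuremath{\mathsf{#1}}}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{A Short Proof of Sparsification for Two-Variable Valued CSPs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sparsifier of a weighted constraint satisfaction problem keeps a few of the constraints, with new weights, so that the value of each assignment changes by a factor of at most $1\pm\epsilon$.
Filtser and Krauthgamer proved that for a boolean predicate $P(x,y)$, all instances on $n$ variables have sparsifiers with $O(n/\epsilon^2)$ constraints exactly when $|P^{-1}(1)|\ne1$.
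We give a short proof of this theorem from elementary linear algebra.
It has no case analysis and no graph transformation, and it does not assume that cut sparsifiers exist.
The dichotomy comes from the fact that the $r$-th roots of unity sum to zero unless $r=1$.
The size bound comes from a one-page proof of the theorem of Batson, Spielman and Srivastava, in which we maximize a product of two determinants and delete one vector at a time.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Bencz\'ur and Karger \cite{BK96} discovered that the cuts of a weighted graph on $n$ vertices can all be approximated, within factor $1\pm\epsilon$, by those of a re-weighted subgraph with $O(\epsilon^{-2}n\log n)$ edges.
Batson, Spielman and Srivastava \cite{BSS14} removed the logarithm by proving a more general theorem about sums of rank-one matrices, and their bound $O(n/\epsilon^2)$ is optimal \cite{ACKQWZ16}.

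An edge of a cut problem is a constraint $x_v\ne x_u$, and Kogan and Krauthgamer \cite{KK15} asked which other constraints can be sparsified.
Filtser and Krauthgamer \cite{FK17} answered this for predicates $P:\zo^2\to\zo$.
If $P$ has exactly one satisfying input then $\Omega(n^2)$ constraints may be needed, and otherwise $O(n/\epsilon^2)$ always suffice.
Their proof passes to the bipartite double cover of the constraint graph, and expresses each of the twelve sparsifiable predicates by one or three cuts in the cover.
Butti and \v{Z}ivn\'y \cite{BZ20} replaced this list by a uniform reduction to multiway cuts in the same cover, which works over every finite alphabet.
Both proofs leave the actual sparsification to \cite{BSS14}.

That step has by now several proofs.
The original one adds vectors while moving two barriers, and shows that some vector meets the requirements of both barriers at once; it was recast as regret minimization in \cite{ALO15}.
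Other proofs find a partial coloring that removes a constant fraction of the vectors, and then iterate and sum the errors.
The coloring is obtained from convex geometry \cite{RR20,RR26} or by a walk or descent guided by a potential \cite{LWZ25,Vau26}.
The recent variational proof of Friedland \cite{Fri26} uses first- and second-order conditions at a global minimum of a nonconvex objective.

\paragraph{Results.}
We prove the classification of \cite{FK17} in full (Theorem~\ref{thm:main}), including the sparsification step, and use none of the results above.
There are two ingredients.

The first is that every predicate with $|P^{-1}(1)|\ne1$ can be written as $|\alpha+\beta x+\gamma y|^2$ with complex coefficients (Lemma~\ref{lem:square}).
The value of an instance is thus already a sum of squares of linear forms in $n+1$ coordinates, and no reduction to cuts is needed.

The second is a short proof that such sums can be sparsified (Theorem~\ref{thm:vectors}).
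We choose the weights to maximize a product of two determinants, one for each side of the approximation.
Deleting a vector shrinks one determinant and enlarges the other, and at a maximum the two factors are exactly $1-p$ and $1+p$.
The loss is therefore only $p^2$, and these losses are summable.
The argument needs the determinant of a rank-one update and the vanishing of first derivatives at a maximum.
It needs no estimate for the inverse of a perturbed matrix, no second derivatives and no partial coloring.

\paragraph{Related techniques.}
Theorem~\ref{thm:vectors} is due to \cite{BSS14}, who state it over the reals and with a better constant; only the proof is offered as new.
Their two barrier potentials are, up to sign, the logarithmic derivatives of our two determinants with respect to the barriers.
The closest proof that we know of is Friedland's \cite{Fri26}, which also extracts the key bound from a first variation at an optimum.
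It goes on to saturate a fixed fraction of the coordinates by second-order optimality, and it can preserve additional linear constraints, which we do not attempt.
First-order conditions for a determinant are classical in optimal design \cite{KW60}.
Greedy deletion is used in subset selection \cite{AB13}, and pruning at an optimum, where the linear term vanishes, goes back at least to \cite{LDS89}.

On the side of predicates, writing two-variable constraints as quadratic forms with one extra coordinate is familiar from \cite{GW95}, and describing a predicate by the non-vanishing of an affine form over a finite field is used for sparsification in \cite{KPS24}.
Filtser and Krauthgamer themselves give a spectral treatment of the equality predicate \cite[Section 6.4]{FK17}.
The easy direction of the classification (Theorem~\ref{thm:lower}) is proved as in \cite{FK17,BZ20}.

\section{Two-Variable Boolean Predicates and Affine Forms}
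\label{sec:predicates}

We use the terminology of \cite{FK17}.
A \emph{valued CSP} (VCSP) instance $\cI=(V,\Pi,w)$ has a set $V$ of $n$ variables, a finite set $\Pi$ of constraints, and weights $w:\Pi\to\R_+$.
Each constraint $\pi=\langle(v,u),P\rangle$ applies a predicate $P:\zo^2\to\zo$ to an ordered pair of variables.
An assignment $A:V\to\zo$ has value
\[
  \Val_{\cI}(A):=\sum_{\pi=\langle(v,u),P\rangle\in\Pi} w(\pi)\cdot P(A(v),A(u)).
\]
An instance $\cI_\epsilon=(V,\Pi_\epsilon,w_\epsilon)$ with $\Pi_\epsilon\subseteq\Pi$ is an \emph{$\epsilon$-sparsifier} of $\cI$ if $\Val_{\cI_\epsilon}(A)\in(1\pm\epsilon)\cdot\Val_{\cI}(A)$ for all $A$.

The next lemma is the only place where the upper bound looks at the predicate.

\begin{lemma}
\label{lem:square}
If $|P^{-1}(1)|\ne1$, then there are $\alpha,\beta,\gamma\in\C$ such that
\[
  \forall x,y\in\zo,\qquad P(x,y)=|\alpha+\beta x+\gamma y|^2 .
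\]
\end{lemma}

\begin{proof}
Let $r=|P^{-1}(1)|$.
Label the satisfying inputs by the $r$ distinct $r$-th roots of unity, label the other inputs by $0$, and denote the label of $(x,y)$ by $\zeta_{xy}$.
Since $r\ne1$, the four labels sum to zero.
The function $f(x,y)=(-1)^{x+y}\zeta_{xy}$ satisfies $|f|^2=P$.
Like every function on $\zo^2$ it is a linear combination of $1,x,y,xy$, and the coefficient of $xy$ is
$f(0,0)-f(0,1)-f(1,0)+f(1,1)=\sum_{x,y}\zeta_{xy}=0$.
\end{proof}

For example, $\pred{Cut}(x,y)=|x-y|^2$, and $\pred{Or}(x,y)=|x+\omega y|^2$ for a primitive cube root of unity $\omega$.

\section{Sums of Squares}
\label{sec:vectors}

In this section we sparsify an arbitrary sum of squares of linear forms.

\begin{theorem}
\label{thm:vectors}
For every $b_1,\dots,b_m\in\C^d$ and $\epsilon\in(0,1)$, there are $s_1,\dots,s_m\ge0$, at most $K:=\lceil 81d/\epsilon^2\rceil$ of them nonzero, such that
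\[
  \forall z\in\C^d,\qquad
  (1-\epsilon)\sum_i|b_i^*z|^2\;\le\;\sum_i s_i|b_i^*z|^2\;\le\;\sum_i|b_i^*z|^2 .
\]
\end{theorem}

We may discard zero vectors and pass to the span of the others, which can only decrease $d$ (if no vector remains, there is nothing to prove).
Then $L=\sum_i b_ib_i^*$ is invertible, and after replacing $b_i$ by $L^{-1/2}b_i$ and $z$ by $L^{1/2}z$ we have $\sum_i b_ib_i^*=I$.
Writing $H_s:=\sum_i s_ib_ib_i^*$, our goal is a sparse $s$ with $(1-\epsilon)I\preceq H_s\preceq I$.

Call a pair $(s,t)\in\R_{\ge0}^m\times\R_{\ge0}$ \emph{feasible} if $tI\preceq H_s\preceq I$.
Set $N:=8d/\epsilon$ and define
\[
  \Phi(s,t):=t^{N}\cdot\det(H_s-tI)\cdot\det(I-H_s).
\]
Let $\Phi_k$ be the maximum of $\Phi$ over the feasible pairs in which $s$ has at most $k$ nonzero entries.
These pairs form a nonempty compact set, so the maximum is attained.

We recall that if $B\succ0$ and $h\in\R$, then
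\begin{equation}
\label{eq:rank1}
  \det(B+h\,bb^*)=(1+h\,b^*B^{-1}b)\det B,
\end{equation}
and $B+h\,bb^*\succ0$ whenever the factor in parentheses is positive.
Indeed, this factor is the only eigenvalue of $B^{-1/2}(B+h\,bb^*)B^{-1/2}$ that can differ from $1$.

\begin{lemma}
\label{lem:delete}
If $k>N+d$ and $\Phi_k>0$, then $\Phi_{k-1}\ge\bigl(1-(N+d)^2/k^2\bigr)\cdot\Phi_k$.
\end{lemma}

\begin{proof}
Let $(s,t)$ attain $\Phi_k$.
We may assume that $s$ has exactly $k$ nonzero entries, as otherwise $\Phi_{k-1}=\Phi_k$.
Since $\Phi_k>0$, we have $t>0$ and $tI\prec H_s\prec I$, so small changes to $t$ or to a nonzero $s_i$ preserve feasibility.
Define
\[
  p_i:=s_i\,b_i^*(H_s-tI)^{-1}b_i,\qquad q_i:=s_i\,b_i^*(I-H_s)^{-1}b_i .
\]
By \eqref{eq:rank1}, replacing a nonzero $s_i$ by $(1+h)s_i$ multiplies $\Phi$ by $(1+hp_i)(1-hq_i)$.
This factor has a local maximum at $h=0$, hence $p_i=q_i$.
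The derivative of $\ln\Phi$ with respect to $t$ vanishes as well, which means that $N/t=\tr\bigl[(H_s-tI)^{-1}\bigr]$.
Consequently,
\[
  \sum_i p_i=\tr\bigl[(H_s-tI)^{-1}H_s\bigr]=d+t\cdot\tr\bigl[(H_s-tI)^{-1}\bigr]=d+N .
\]
Pick $i$ with $s_i>0$ and $p_i\le(N+d)/k<1$, and set $s_i$ to zero, i.e., take $h=-1$.
The new pair is feasible, because $1-p_i>0$ and $H_s$ only decreases.
It has $k-1$ nonzero weights, and its value is $(1-p_i)(1+p_i)\Phi_k=(1-p_i^2)\Phi_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vectors}]
We may assume $m>K$, as otherwise we keep all the vectors.
The pair with $t=1-\epsilon/8$ and all $s_i=1-\epsilon/16$ is feasible, so by Bernoulli's inequality
\[
  \Phi_m\ge\Bigl[(1-\epsilon/8)^{4/\epsilon}\cdot\frac{\epsilon}{16}\Bigr]^{2d}\ge\Bigl(\frac{\epsilon}{32}\Bigr)^{2d}.
\]
Observe that $(N+d)^2\le(9d/\epsilon)^2\le dK$, and that $dK/k^2<1/2$ for $k>K$.
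We can therefore apply Lemma~\ref{lem:delete} for $k=m,m-1,\dots,K+1$.
Using $1-a\ge e^{-2a}$ for $a\in[0,1/2]$, and $\sum_{k>K}k^{-2}\le1/K$, we obtain
\begin{equation}
\label{eq:large}
  \Phi_K\ge\Phi_m\cdot\exp\Bigl(-\sum_{k>K}\frac{2dK}{k^2}\Bigr)\ge\Phi_m\cdot e^{-2d}\ge\Bigl(\frac{\epsilon}{32e}\Bigr)^{2d}.
\end{equation}

Now let $(s,t)$ attain $\Phi_K$, and write $t=1-\delta$.
Each eigenvalue $\lambda$ of $H_s$ lies in $[t,1]$ and thus satisfies $(\lambda-t)(1-\lambda)\le(\delta/2)^2$.
Together with $t^N\le e^{-\delta N}$, this gives
\[
  \Phi_K\le\Bigl(\frac{\delta}{2}\,e^{-4\delta/\epsilon}\Bigr)^{2d}.
\]
The right-hand side is decreasing for $\delta\ge\epsilon/4$, and at $\delta=\epsilon$ it is already below the bound in \eqref{eq:large}, because $e^3>16$.
Hence $\delta<\epsilon$, and $(1-\epsilon)I\preceq H_s\preceq I$.
\end{proof}

\section{A Single Predicate}
\label{sec:single}

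We treat the two sides of the dichotomy in turn.

\begin{theorem}
\label{thm:upper}
Let $\cI=(V,\Pi,w)$ be an instance on $n$ variables in which every predicate $P$ satisfies $|P^{-1}(1)|\ne1$.
For every $\epsilon\in(0,1)$, it has an $\epsilon$-sparsifier with at most $\lceil 81(n+1)/\epsilon^2\rceil$ constraints.
\end{theorem}

\begin{proof}
Index the coordinates of $\C^{n+1}$ by $\{0\}\cup V$.
For a constraint $\pi=\langle(v,u),P\rangle$, take $\alpha,\beta,\gamma$ from Lemma~\ref{lem:square}, and let $b_\pi$ be the vector with
$b_\pi^*z=\sqrt{w(\pi)}\,(\alpha z_0+\beta z_v+\gamma z_u)$ for all $z$.
Apply Theorem~\ref{thm:vectors} to these vectors, and keep the constraints with $s_\pi>0$, with weights $s_\pi w(\pi)$.
Given an assignment $A$, set $z_0=1$ and $z_v=A(v)$ for $v\in V$.
Then $|b_\pi^*z|^2=w(\pi)\,P(A(v),A(u))$, so the value of $A$ is $\sum_\pi|b_\pi^*z|^2$ in the original instance and $\sum_\pi s_\pi|b_\pi^*z|^2$ in the new one.
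\end{proof}

\begin{theorem}
\label{thm:lower}
Suppose $|P^{-1}(1)|=1$.
For every $n$ there is an instance on $n$ variables, with $\lfloor n^2/4\rfloor$ constraints that all use $P$, such that for every $\epsilon\in(0,1)$, every $\epsilon$-sparsifier keeps all the constraints.
\end{theorem}

\begin{proof}
Let $(x,y)$ be the satisfying input.
Split $V$ into sets $V_1,V_2$ of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$, and put a constraint of weight $1$ on every $(v,u)\in V_1\times V_2$.
Given such a pair, assign $x$ to $v$ and $1-x$ to the rest of $V_1$, and assign $y$ to $u$ and $1-y$ to the rest of $V_2$.
Only the constraint on $(v,u)$ is satisfied, so omitting it changes the value from $1$ to $0$.
\end{proof}

Together, Theorems~\ref{thm:upper} and~\ref{thm:lower} give the classification \cite[Theorem 3.7]{FK17}.

\begin{theorem}
\label{thm:main}
Fix $P:\zo^2\to\zo$ and $\epsilon\in(0,1)$, and consider instances $(V,\Pi,w)$ whose only predicate is $P$.
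\begin{itemize}
\item If $|P^{-1}(1)|=1$, then for some instances every $\epsilon$-sparsifier has $\Omega(|V|^2)$ constraints.
\item If $|P^{-1}(1)|\ne1$, then every instance has an $\epsilon$-sparsifier with $O(|V|/\epsilon^2)$ constraints.
\end{itemize}
\end{theorem}

\section{Multiple Predicates and Applications}
\label{sec:applications}

Two further results of \cite{FK17} follow with little or no extra work.
Theorem~\ref{thm:upper} allows different constraints to use different predicates, so it already contains \cite[Theorem 5.1]{FK17}.
In particular it sparsifies weighted \pred{2SAT} formulas and \pred{2LIN} systems, without first splitting them by predicate.
We can also choose the sparsifier before the predicate is known, as in \cite[Theorem 3.5]{FK17}.

\begin{theorem}
\label{thm:oblivious}
Let $G=(V,E,w)$ be a weighted digraph on $n$ vertices, and let $\epsilon\in(0,1)$.
There is one re-weighted subgraph with at most $\lceil 162n/\epsilon^2\rceil$ edges that, for every $P$ with $|P^{-1}(1)|\ne1$, is an $\epsilon$-sparsifier of the instance that places $P$ on the edges of $G$.
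\end{theorem}

\begin{proof}
Use two coordinates $v,v'$ for each vertex, as in the double cover of \cite{FK17}.
Apply Theorem~\ref{thm:vectors} in $\C^{2n}$ to the forms $\sqrt{w(v,u)}\,(z_v+z_{u'})$ for $(v,u)\in E$, which do not depend on $P$.
Given $P$ and an assignment $A$, take $\alpha,\beta,\gamma$ from Lemma~\ref{lem:square}, and set $z_v=\alpha+\beta A(v)$ and $z_{v'}=\gamma A(v)$ for all $v$.
Then $|z_v+z_{u'}|^2=P(A(v),A(u))$, and we conclude as in Theorem~\ref{thm:upper}.
\end{proof}

\section{Further Directions}
\label{sec:discussion}

\paragraph{Algorithms and constants.}
Theorem~\ref{thm:main} is an existence statement, and we proved it as one.
The proof does suggest a procedure.
Lemma~\ref{lem:delete} uses optimality only among weights on the current support, and $\ln\Phi$ is concave, so one can alternate between a concave maximization and a deletion.
We have not analyzed the precision that this requires.
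A polynomial-time construction is obtained by running the algorithm of \cite{BSS14} on the real vectors in the proof of Theorem~\ref{thm:oblivious}, since a semidefinite inequality between real symmetric matrices holds also on complex vectors.
We did not optimize the constant $81$, and do not know whether deletion can match the constant of \cite{BSS14}.

\paragraph{Predicates over more variables.}
The proof of Theorem~\ref{thm:upper} applies, in any arity, to constraints that are squared moduli of affine forms.
Such constraints have degree at most two, so they do not include the parity of three variables.
Linear-size sparsifiers for parities were recently obtained by Basu, Kothari, Meka and Tudose \cite{BKMT26}, building on the volume argument of \cite{RR26}.
It would be interesting to find a potential for which deletion of one constraint at a time proves their theorem too.

\end{document}
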